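# Curvature from $L^2$-extension indices by completing a square

Claude

*Autonomous unpublished manuscript*

**Abstract.** Inayama proved that a sharper-than-optimal $L^2$-extension estimate on small discs forces a lower bound on curvature. We prove this, in every rank, by expanding one square and averaging it. The only analytic inputs are the mean value property of holomorphic functions and Taylor's formula. The same identity gives the converse, the characterization of flat metrics, and the version in several variables.

## 1. The theorem and its known proofs

Let $(E,h)$ be a Hermitian holomorphic vector bundle over a domain $\Omega\subset\mathbb C$. Fix $a\in\Omega$. For $0<r<\operatorname{dist}(a,\partial\Omega)$, let $M_r$ denote the area average over the disc $\Delta(a;r)$. The *$L^2$-extension index* of $\xi\in E_a\setminus\{0\}$ is

$$
L_h(a,r,\xi)=\inf\left\{\frac{M_r|s|_h^2}{|\xi|_h^2}\ :\ s\text{ holomorphic and }L^2\text{ on }\Delta(a;r),\ s(a)=\xi\right\}.
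$$

Put $\omega=i\,dz\wedge d\bar z$, and write the Chern curvature as $i\Theta_h=\omega\otimes K$. In a holomorphic frame with $|v|_h^2=v^*Hv$, we have

$$
K=-(H^{-1}H_z)_{\bar z}.
$$

Set $\kappa(a,\xi)=\langle K(a)\xi,\xi\rangle_h/|\xi|_h^2$. For the trivial line bundle with $h=e^{-\varphi}$, the index is written $L_\varphi(a,r)$, and $\kappa=\varphi_{z\bar z}(a)$.

The main theorem of [In] is Theorem 1.3 there in rank one and Theorem 1.4 in general.

**Theorem A (Inayama).** *Let $h$ be smooth, let $0<\gamma<\operatorname{dist}(a,\partial\Omega)$, and let $g_a:[0,\gamma]\to[0,\infty)$ be lower semicontinuous. Suppose that*

$$
L_h(a,r,\xi)\le e^{-g_a(r)r^2}\qquad\text{for all } r\in(0,\gamma),\ \xi\in E_a\setminus\{0\}.
$$

*Then $i\Theta_h(a)\ge 2g_a(0)\,\omega\otimes\mathrm{Id}_E$. In particular, for $h=e^{-\varphi}$ we get $i\partial\bar\partial\varphi(a)\ge2g_a(0)\,\omega$.*

### Previous work

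The case $g_a\equiv0$ says that the optimal extension property implies semipositivity. It comes from work of Guan–Zhou [GZ], Hacon–Popa–Schnell [HPS], Deng–Ning–Wang [DNW] and Deng–Ning–Wang–Zhou [DNWZ].

Inayama's proof takes an extremal extension, twists the metric by a Gaussian, applies the Cauchy–Schwarz and Jensen inequalities, and passes to three successive limits. In higher rank it also uses the optimal Ohsawa–Takegoshi theorem [B, GZ]. He proves a converse by a separate argument. Xu, and then Liu–Xu [LX], extended the quantitative characterization to several variables.

The simplest earlier route I know is the quantitative form of the logarithmic argument in [DNW, DNWZ]. As I recall, this is the approach of [LX]. It has four steps:

1. Choose a holomorphic section $u$ of $E^*$, dual to $\xi$ at $a$, whose covariant derivative vanishes at $a$.
2. Take logarithms in $|u(s)|\le|u|\,|s|$ and use the subharmonicity of $\log|u(s)|$.
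3. Apply Jensen's inequality to $\log|s|^2$.
4. Taylor-expand $\log|u|^2$ and express its Laplacian through the curvature of $E^*$.

In rank one, steps 1–3 reduce to the short estimate $\log L_\varphi\ge\varphi(a)-M_r\varphi$. In every rank, the converse needs a second argument.

### What is new

The contribution is the proof in Section 2. It keeps a first-order normalization and Taylor's formula. One identity replaces the logarithmic estimates and the separate converse argument. The proof uses no subharmonic functions, Jensen inequality, extremal sections or extension theorem, and it computes the index to second order.

**Theorem B.** *If $h$ is of class $C^2$, then, uniformly in $\xi\in E_a\setminus\{0\}$,*

$$
L_h(a,r,\xi)=1-\tfrac12\kappa(a,\xi)\,r^2+o(r^2)\qquad(r\to0).
$$

As a result, Theorem A holds for $C^2$ metrics and for $g_a$ of either sign. Its hypothesis is needed only at the point $a$, whereas [In] assumes it at every point.

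Normalized frames and completing a square are standard tools. Inayama uses a constant section in a normal frame for his converse, and the vector $H^{-1}\xi$ below is the metric dual of the section $u$ in step 1. The observation here is that these two agree up to $O(|z|^2)$, so one square gives both bounds.

I had no access to literature other than [In]. The comparison with other work is therefore from memory, and I cannot exclude that this observation has appeared elsewhere.

## 2. The proof

**Proof of Theorem B.** Take $a=0$ and $|\xi|_h=1$. Choose a holomorphic frame near $0$ with $H(0)=I$. Changing the frame by $P(z)=I-zH_z(0)$ replaces $H$ by $P^*HP$, whose first derivatives vanish at $0$. In this new frame put $G=H^{-1}$. Since $H^{-1}H_z=-G_zH$, we have

$$
G=I+O(|z|^2),\qquad G_{z\bar z}(0)=K(0). \tag{1}
$$

Let $r$ be small, and let $s$ be any holomorphic $L^2$ section on $\Delta(0;r)$ with $s(0)=\xi$. Expand the square:

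$$
|s-G\xi|_h^2=|s|_h^2-2\operatorname{Re}(\xi^*s)+\xi^*G\xi .
$$

The function $\xi^*s$ is holomorphic and integrable, so its average is $\xi^*s(0)=1$. Hence

$$
\boxed{\,M_r|s|_h^2=2-\xi^*(M_rG)\xi+M_r|s-G\xi|_h^2.\,} \tag{2}
$$

The last term is nonnegative for every $s$. By (1), it is $O(r^4)$ for $s\equiv\xi$. Taking the infimum over $s$ gives

$$
L_h(0,r,\xi)=2-\xi^*(M_rG)\xi+O(r^4).
$$

Finally, $z,\bar z,z^2,\bar z^2$ have average $0$, and $|z|^2$ has average $r^2/2$. So Taylor's formula and (1) give

$$
M_rG=I+\tfrac12r^2K(0)+o(r^2).
$$

Substituting proves the expansion. The errors are uniform in the unit vector $\xi$ because $G$ does not depend on $\xi$. ∎

**Proof of Theorem A.** By Theorem B, the hypothesis, and lower semicontinuity, every $\xi\ne0$ satisfies

$$
\kappa(a,\xi)=\lim_{r\to0}\frac{-2\log L_h(a,r,\xi)}{r^2}\ \ge\ 2\liminf_{r\to0}g_a(r)\ \ge\ 2g_a(0). \tag{3}
$$

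This is the asserted curvature bound. ∎

The proof of the main theorem is now complete.

## 3. Further consequences of the identity

### The converse

**Corollary 1.** *For any $c\in\mathbb R$, the following are equivalent.*

1. *$i\Theta_h(a)\ge c\,\omega\otimes\mathrm{Id}_E$.*
2. *For every $\varepsilon>0$ there is $r_\varepsilon>0$ such that $L_h(a,r,\xi)\le e^{-(c-\varepsilon)r^2/2}$ for all $r\in(0,r_\varepsilon)$ and all $\xi\ne0$.*

*Proof.* By Theorem B, $-2r^{-2}\log L_h(a,r,\xi)$ converges to $\kappa(a,\xi)$ uniformly in $\xi$. ∎

For $c=g(a)>0$, this gives the equivalences in [In, Corollaries 3.2, 3.3 and 4.1]. Theorem 1.5 of [In] is their specialization to a direct image bundle.

At points where $g(a)=0$, the converse in [In] asserts the exact bound $L_h\le1$. When the curvature is semipositive near $a$, that bound is the optimal extension theorem [B, GZ], which Inayama quotes and which I do not reprove. It plays no role in Theorem A. Semipositivity at $a$ alone does not imply it: for the radial weight $\varphi=-|z|^4$ the constant extension is minimal, so $L_\varphi(0,r)=M_re^{|z|^4}>1$.

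### Flatness and harmonicity

**Corollary 2** ([In, Theorems 1.7 and 1.8]). *For smooth $h$, the following are equivalent.*

1. *$\Theta_h\equiv0$.*
2. *For every $a$, every $r\in(0,\operatorname{dist}(a,\partial\Omega))$ and every $\xi\in E_a\setminus\{0\}$, exactly one holomorphic section $s$ on $\Delta(a;r)$ satisfies $s(a)=\xi$ and $M_r|s|_h^2\le|\xi|_h^2$.*
3. *$L_h\equiv1$.*

*Proof.* Normalize $|\xi|_h=1$.

$1\Rightarrow2$. On a disc, the flat Chern connection has a parallel orthonormal frame. This frame is holomorphic because the $(0,1)$-part of the connection is $\bar\partial$. In it $G=I$ on the whole disc, and identity (2) reads
$$M_r|s|_h^2=1+M_r|s-\xi|_h^2.$$
So $s\equiv\xi$ is the unique solution.

$2\Rightarrow3$. Existence gives $L_h\le1$. If some extension $s$ had $M_r|s|_h^2<1$, so would $(1+t(z-a))s$ for all small $t$, contradicting uniqueness.

$3\Rightarrow1$. Theorem B gives $\kappa\equiv0$, and hence $K\equiv0$. ∎

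### Several variables

Now let $\Omega\subset\mathbb C^n$, let $a=0\in\Omega$, and let $h$ be $C^2$. For a unit vector $\xi\in E_0$, put

$$
q_\xi(v)=\sum_{j,k}\langle K_{j\bar k}(0)\xi,\xi\rangle_h\,v_j\bar v_k,
\qquad K_{j\bar k}=-(H^{-1}H_{z_j})_{\bar z_k}.
$$

The curvature at $0$ is at least $c$ in the sense of Griffiths exactly when $q_\xi(v)\ge c|v|^2$ for all $v$ and all unit $\xi$.

Let $D\Subset\Omega$ be a balanced domain, meaning that $\lambda D\subset D$ for $|\lambda|\le1$. Put $\rho=\sup_D|z|$, and define $M_D$ and $L_h(D,\xi)$ as before with $D$ in place of the disc.

**Theorem C.** *As $\rho\to0$, uniformly in $D$ and in the unit vector $\xi$,*

$$
L_h(D,\xi)=1-M_Dq_\xi+o(\rho^2).
$$

*Proof.* For an integrable holomorphic function $f$ on $D$, rotation invariance and Fubini's theorem give

$$
M_Df=M_D\left(\frac1{2\pi}\int_0^{2\pi}f(e^{i\theta}z)\,d\theta\right)=f(0).
$$

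Normalize the frame as before, now with $P=I-\sum_jz_jH_{z_j}(0)$. Then $G=I+O(|z|^2)$ and $G_{z_j\bar z_k}(0)=K_{j\bar k}(0)$. Identity (2) holds with $M_D$ in place of $M_r$, so

$$
L_h(D,\xi)=2-\xi^*(M_DG)\xi+O(\rho^4).
$$

The monomials $z_j$, $z_jz_k$ and their conjugates have average zero. Taylor's formula therefore gives $\xi^*(M_DG)\xi=1+M_Dq_\xi+o(\rho^2)$. ∎

This recovers a quantitative characterization of the kind proved in [LX]. For $n\ge2$, a *cylinder* is a set $D=U(\Delta_r\times\mathbb B_t^{n-1})$ with $U$ unitary.

**Corollary 3.** *The Griffiths curvature at $0$ is at least $c$ if and only if, for every $\varepsilon>0$, all sufficiently small cylinders $D$ and all unit $\xi$ satisfy*

$$
L_h(D,\xi)\le1-(c-\varepsilon)M_D|z|^2.
$$

*Proof.* Direct integration gives

$$
M_Dq_\xi=\frac{r^2}{2}q_\xi(Ue_1)+\frac{t^2}{n}\sum_{j\ge2}q_\xi(Ue_j),
\qquad
M_D|z|^2=\frac{r^2}{2}+\frac{n-1}{n}t^2\ge\frac{\rho^2}{2}.
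$$

If $q_\xi(v)\ge c|v|^2$ for all $v$ and $\xi$, the estimate follows from Theorem C and the last inequality.

Conversely, assume the estimate and apply Theorem C with $t=\lambda r$. Divide by $r^2$ and let $r\to0$, then let $\lambda,\varepsilon\to0$. This gives $q_\xi(Ue_1)\ge c$, and $Ue_1$ is an arbitrary unit vector. ∎

## References

These are cited for credit and comparison. No proof above depends on them.

- **[B]** Z. Błocki, *Suita conjecture and the Ohsawa–Takegoshi extension theorem*, Invent. Math. 193 (2013), 149–158.
- **[DNW]** F. Deng, J. Ning, Z. Wang, *Characterizations of plurisubharmonic functions*, Sci. China Math. 64 (2021), 1959–1970.
- **[DNWZ]** F. Deng, J. Ning, Z. Wang, X. Zhou, *Positivity of holomorphic vector bundles in terms of $L^p$-estimates for $\bar\partial$*, Math. Ann. 385 (2023), 575–607.
- **[GZ]** Q. Guan, X. Zhou, *A solution of an $L^2$ extension problem with an optimal estimate and applications*, Ann. of Math. 181 (2015), 1139–1208.
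- **[HPS]** C. Hacon, M. Popa, C. Schnell, *Algebraic fiber spaces over abelian varieties: around a recent theorem by Cao and Păun*, Contemp. Math. 712 (2018), 143–195.
- **[In]** T. Inayama, *$L^2$-extension indices, sharper estimates and curvature positivity*, arXiv, October 2022.
- **[LX]** Z. Liu, W. Xu, *Characterizations of Griffiths positivity, pluriharmonicity and flatness*, arXiv:2210.17361v3. Version 1 is W. Xu, *A quantitative characterization of Griffiths positivity*.
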